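\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Fluctuations of Multiply Wound\\ D-Branes to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wilson line drawn at random from $U(Q)$ is T-dual to $Q$ almost
evenly spaced D-branes, so it nearly describes one brane wound $Q$
times. We compute the fluctuations in the distance from a brane to its
$k$th neighbor to all orders in the inverse distance, with error bounds
uniform in $k$ and $Q$. The proof applies to the circular Coulomb gas
at every inverse temperature $\beta$. It establishes, for all $\beta$
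and in finite-$Q$ form, Dyson's conjecture on the covariance of distant
spacings and the ``$1/6$'' formula of French, Mello and Pandey. The
main tool is a differential equation that is exact at finite $Q$.
\end{abstract}

\section{Introduction}

D-brane states account for the entropy of five-dimensional black holes
\cite{SV,CM}. When all the charges are large, the count relies on
momentum quanta $Q$ times smaller than usual, as carried by one brane
wound $Q$ times around a circle \cite{DM,MS}. The winding is recorded
in a $U(Q)$ holonomy. Its eigenvalues $e^{i\theta_j}$ give the
positions of the T-dual branes, and a single long brane corresponds to
equal spacing \cite{Has}.

Polhemus \cite{Pol} observed that a holonomy drawn from Haar measure is
close to this configuration. The positions have the distribution
\begin{equation}
 \prob\;\propto\;\prod_{j<l}\left|e^{i\theta_j}-e^{i\theta_l}\right|^\beta
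 \label{gas}
\end{equation}
with $\beta=2$. This is a Coulomb gas on a circle, and other values of
$\beta$ describe the same gas at other temperatures. A continuum
approximation led him to the estimate $Q^{-1}(\frac12\ln k)^{1/2}$ for
the fluctuation in the distance between $k$th neighbors. The
logarithmic growth is correct, although the variance is too small by a
factor of eight.

Random matrix theory has taken this question much further. Dyson and
Mehta computed the variance of the number of particles in an interval
for $\beta=1,2,4$ \cite{DyM}. French, Mello and Pandey argued that, at
unit density, it exceeds the variance of the corresponding distance by
$1/6$ \cite{FMP}. Dyson conjectured that two gaps $k$ steps apart have
covariance asymptotic to $-1/\beta\pi^2k^2$ (see \cite{Odl,RTK}). The
sharpest results we know are those of Riser, Tian and Kanzieper
\cite{RTK,TRK}. For $\beta=2$ and $Q=\infty$ they establish both
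statements, using a Painlev\'e representation, and find the variance of
the distance up to $o(k^{-2})$. The extensions to $\beta=1,4$ are left
as Conjectures A, B and C of \cite{TRK}. Finite-$Q$ corrections at
fixed $k$ are studied in \cite{FS}.

For general $\beta$ the available results concern the leading order.
They include Gaussian fluctuations of individual particles \cite{BMP}
and the decay of the pair correlation \cite{QV,Ass}. Closest to our
problem, Nikeghbali \cite{Nik} finds the leading term of the generating
function of the particle number, with a power-law error, and the
limiting ratio of spacing densities to counting probabilities.

Here we obtain the complete asymptotic expansion of every moment of the
distance, for every $\beta>0$, uniformly from microscopic separations
to opposite sides of the circle. The conjectures just listed follow
from it. To our knowledge the expansion and its uniformity in $Q$ are
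new even in the D-brane case $\beta=2$.

\section{How Evenly Branes Spread}

Pick one of the $Q\ge2$ branes uniformly at random, rotate it to the
origin, and label the positions
$0=\theta_0<\theta_1<\dots<\theta_Q=2\pi$. The distribution of the gaps
is cyclically symmetric, so $\mean{\theta_k}=t_k\equiv2\pi k/Q$. For
$1\le k\le Q-1$ put
\[
 Z=Q(\theta_k-t_k),\qquad V_k=\mean{Z^2},\qquad \kappa=2/\beta .
\]
The large parameter is the chord length $\ell=\ell(t_k)\in[4,2Q]$, where
\[
 \ell(t)=2Q\sin(t/2).
\]
Throughout, $\eps>0$ is arbitrary. Constants, denoted by $A$ or implied
by $O$, may depend on $\beta$, $\eps$ and the order of an expansion,
but never on $k$ or $Q$.

We will prove that
\begin{equation}
 \boxed{\;V_k=L+\frac{4\kappa(1+\kappa)^2-2\kappa L}{\ell^2}
 -\frac{\kappa(1+3\kappa+\kappa^2)}{3Q^2}+O(\ell^{-4+\eps})\;}
 \label{main}
\end{equation}
where, with $\gamma$ denoting Euler's constant,
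\begin{equation}
 L=4\kappa\ln\ell+C,\qquad
 C=4\kappa\gamma+4\sum_{j\ge1}\Big[\sum_{m\ge1}\frac1{(m+j/\kappa)^2}
 -\frac\kappa j\Big].
 \label{C}
\end{equation}
For $\beta=1,2,4$ the values of $C$ are, respectively,
\begin{equation}
 8(\gamma+1)-\frac{5\pi^2}3,\qquad 4(\gamma+1)-\frac{2\pi^2}3,\qquad
 2(\gamma+1+\ln2)-\frac{5\pi^2}{12}.
 \label{C124}
\end{equation}

Equation \eqref{main} is the start of an expansion of the whole
generating function. Say that a function of $s$ is $O_*(\ell^{-n})$ if
for each $\eps$ it is holomorphic and $O(\ell^{-n+\eps})$ on some disc
about $s=0$ that is independent of $k$ and $Q$. By Cauchy's estimates
its $s$-derivatives are then also $O_*(\ell^{-n})$. Put $w=1/Q$ and
$v=w\cot(t_k/2)$, so that $v^2+w^2=4/\ell^2$. We will prove that, for
every $n$,
\begin{equation}
 \boxed{\;\mean{e^{-sZ}}=\sum_{i+2j<n}v^iw^{2j}\,
 D_{ij}\big[\cK(s)\,\ell^{2\kappa s^2}\big]+O_*(\ell^{-n})\;}
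 \label{all}
\end{equation}
where
\begin{equation}
 \ln\cK(s)=2\kappa\gamma s^2+2\sum_{j\ge1}\Big[\sum_{m\ge1}
 \ln\Big(1+\frac{s^2}{(m+j/\kappa)^2}\Big)-\frac{\kappa s^2}j\Big].
 \label{K}
\end{equation}
Here $D_{00}=1$, and each $D_{ij}$ is a differential operator in $s$
with polynomial coefficients, given by a finite recursion.

\subsection{An Example with Two Branes}

For $Q=2$ and $\beta=2$ the separation has density
$\pi^{-1}\sin^2(\theta_1/2)$ on $(0,2\pi)$, so
\[
 V_1=\frac4\pi\int_0^{2\pi}(\theta-\pi)^2\sin^2\frac\theta2\,d\theta
 =\frac{4\pi^2}3-8\approx5.16 .
\]
The chord length has its smallest possible value, $\ell=4$. Even so,
the three terms of \eqref{main} give $5.274+0.341-0.417\approx5.20$.
The last of them is invisible at $Q=\infty$.

\subsection{Adding Branes One at a Time}

We use the following construction of Killip, Nenciu and Stoiciu
\cite{KN,KS}. Let $\alpha_1,\alpha_2,\dots$ be independent points of
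the unit disc, where $\alpha_j$ has density proportional to
$(1-|\alpha|^2)^{j/\kappa-1}$. Define the Pr\"ufer phases
\begin{equation}
 \psi_1(t)=t,\qquad
 \psi_{j+1}(t)=t+\psi_j(t)-2\im\ln\big(1-\alpha_je^{i\psi_j(t)}\big).
 \label{prufer}
\end{equation}
The function $\psi_Q$ is strictly increasing and gains $2\pi Q$ around
the circle. If $\eta$ is an independent uniform angle, the $Q$
solutions of $\psi_Q(t)=\eta$ mod $2\pi$ have the distribution
\eqref{gas}.

Put $\Delta_j(t)=\psi_j(t)-\psi_j(0)$ and $Y(t)=\Delta_Q(t)-Qt$. Given
the $\alpha_j$, the number $N(t)$ of branes in the fixed arc $(0,t]$ is
one of the two integers adjacent to $\Delta_Q(t)/2\pi$, and its
conditional mean is $\Delta_Q(t)/2\pi$.

The variables $\alpha_je^{i\psi_j(0)}$ have the same joint distribution
as the $\alpha_j$. Hence
\begin{equation}
 \Delta_1(t)=t,\qquad\Delta_{j+1}(t)=t+T_j(\Delta_j(t)),
 \label{chain}
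\end{equation}
where the $T_j$ are independent maps of the form
\[
 T(x)=H(x)-H(0),\qquad H(x)=x-2\im\ln(1-\alpha e^{ix}),
\]
with $\alpha$ distributed as $\alpha_j$. Each $T$ is strictly
increasing and fixes the multiples of $2\pi$. The displacement $T(x)-x$
has mean zero and modulus at most $2\pi|\alpha|$. Conjugating the
$\alpha_j$ shows that $Y(2\pi-t)$ is distributed as $-Y(t)$.

We need one rough bound,
\begin{equation}
 \mean{e^{\lambda|Y(t)|}}\le A\,(2+\ell(t))^{A\lambda^2},
 \qquad0\le\lambda\le\tfrac1{10}.
 \label{rough}
\end{equation}
To prove it we may take $t\le\pi$. Let
$j_0=\min(Q,\lfloor\pi/t\rfloor)$. For the first $j_0$ steps we adapt a
tail estimate from \cite{VV}. When $\Delta_j$ first reaches $2\pi m$ it
overshoots by at most $t$, and it never falls below $2\pi m$ again.
Given that this happens by step $j_0$, the mean of
$\Delta_{j_0}-2\pi m$ is at most $j_0t\le\pi$. Markov's inequality then
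gives $\prob(\Delta_{j_0}\ge2\pi m)\le2^{-m}$ by induction on $m$.
Since $e^{2\pi/10}<2$, these steps contribute a bounded factor to
$\mean{e^{\pm\lambda Y}}$. Each later step contributes at most
$1+4\pi^2\lambda^2\mean{|\alpha_j|^2}\le e^{4\pi^2\kappa\lambda^2/j}$.
Finally $Q/j_0\le\max(1,\ell(t))$, which gives \eqref{rough}.

\subsection{An Exact Equation}

The recursion \eqref{chain} changes the number of branes at fixed
angle. There is also an equation that changes the angle at fixed $Q$.
Write $c=\cot(t/2)$ and $u=1/\sin(t/2)$, and define
\begin{align}
 \cD_Q&=\partial_t+Q\,\partial_x+a(x,t)\,\partial_x^2,\notag\\
 a(x,t)&=2\kappa u\sin\frac x2\,\sin\frac{x-t}2
 =\kappa\big[c(1-\cos x)-\sin x\big].
 \label{a}
\end{align}
We claim that for every $C^2$ function $f$ on
$\mathbb R\times(0,2\pi)$ and all $0<t_-<t_+<2\pi$,
\begin{equation}
 \mean{f(\Delta_Q(t),t)}\Big|_{t_-}^{t_+}
 =\int_{t_-}^{t_+}\mean{(\cD_Qf)(\Delta_Q(t),t)}dt .
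 \label{exact}
\end{equation}
As $Q\to\infty$ with $Qt$ fixed, this becomes the equation of the
diffusion found in \cite{KS,VV}. At finite $Q$ the coefficient $a$
changes sign, so \eqref{exact} does not describe a diffusion. We will
never need $a$ to be positive.

The proof uses three identities for $T=T(x)$. Put $r=|\alpha|$. Then
\[
 H'(x)=\frac{1-r^2}{|1-\alpha e^{ix}|^2},\qquad
 (1-r^2)\,e^{iT/2}=R\,e^{ix/2}(1-\alpha)(1-\bar\alpha e^{-ix}),
\]
where $R=\sqrt{H'(0)H'(x)}$. The imaginary part of the second formula
gives the first identity,
\begin{equation}
 \sin(T/2)=R\sin(x/2).
 \label{id1}
\end{equation}

Next, let $\mean{\cdot}_r$ be the average over the phase of $\alpha$ at
fixed $r$. Note that $\mean{H'}_r=1$ and hence $\mean R_r\le1$. The
average $\mean{g(H(x_1)-H(x_0))}_r$ depends only on $x_1-x_0$. Applying
$-\partial_{x_0}\partial_{x_1}$ gives
\begin{equation}
 \partial_x^2\mean{g(T)}_r=\mean{R^2g''(T)}_r .
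 \label{id2}
\end{equation}

For the third identity, fix $x$ and consider the vector field
$X=(1-r^2)\nabla\ln|1-\alpha e^{ix}|$ on the $\alpha$ disc. It is
orthogonal to the gradient of $\im\ln(1-\alpha e^{ix})$, so
\begin{align*}
 X\cdot\nabla T&=2(1-r^2)\im\frac{e^{-ix}}{(1-\alpha)(1-\bar\alpha e^{-ix})}\\
 &=-2R\sin\frac{x+T}2=-(R^2\sin x+\sin T),
\end{align*}
where the last step uses \eqref{id1}. For the density
$\rho\propto(1-r^2)^{Q/\kappa-1}$ of $\alpha_Q$, harmonicity of the
logarithm gives $\nabla\cdot(\rho X)=(Q/\kappa)(H'(x)-1)\rho$.
Integrate by parts. The boundary term at radius $r$ is
$O((1-r)^{Q/\kappa}|\ln(1-r)|)$ and vanishes as $r\to1$. Therefore
\begin{equation}
 Q\mean{(H'(x)-1)\,g(T)}=\kappa\mean{(R^2\sin x+\sin T)\,g'(T)} .
 \label{id3}
\end{equation}

We now prove \eqref{exact} by induction. It holds for $Q=1$ because
$\Delta_1=t$ and $a(t,t)=0$. Assume it for $Q$, fix $r=|\alpha_Q|$, and
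apply it to $\tilde f(x,t)=\mean{f(t+T(x),t)}_r$. By \eqref{id2},
\[
 \cD_Q\tilde f=\mean{f_t+(1+QH'(x))f_x+a(x,t)R^2f_{xx}}_r ,
\]
with the derivatives of $f$ evaluated at $(t+T,t)$. All arguments stay
in a compact set, and $|a|R^2\le2\kappa uR$ by \eqref{id1}. The
expression is thus bounded uniformly in $r$, and we may average over
$r$. By \eqref{id3} the coefficient of $f_x$ becomes $Q+1$, while that
of $f_{xx}$ becomes
\[
 aR^2+\kappa(R^2\sin x+\sin T)=\kappa\big[c(1-\cos T)+\sin T\big]
 =a(t+T,t).
\]
This is \eqref{exact} for $Q+1$.

\subsection{Stopping at a Brane}

Let $\tau$ be the angle at which $\Delta_Q(\tau)=2\pi k$. Since $T_Q$
fixes $2\pi k$, the function $\Delta_{Q+1}(t)$ crosses the line
$x=2\pi k+t$ at the same angle, and nowhere else. The coefficient $a$
vanishes on both lines, $x=2\pi k$ and $x=2\pi k+t$. This allows us to
stop \eqref{exact} at $\tau$. Precisely, let $\sigma$ be the point of
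$[t_-,t_+]$ nearest to $\tau$. For $P=Q$ and for $P=Q+1$,
\begin{equation}
 \mean{f(\Delta_P(\sigma),\sigma)-f(\Delta_P(t_-),t_-)}
 =\mean{\int_{t_-}^\sigma(\cD_Pf)(\Delta_P(t),t)\,dt}.
 \label{stop}
\end{equation}

To see this, let $x_*(t)=2\pi k+(P-Q)t$. Choose a smooth function
$\mu_\delta(y)$ equal to $\min(y,0)$ for $|y|\ge\delta$, with
$|\mu_\delta'|\le1$ and $|\mu_\delta''|\le A/\delta$. Apply
\eqref{exact} to $f(x_*+\mu_\delta(x-x_*),t)$. On the strip
$|x-x_*|\le\delta$ the coefficient $a$ is of order $\delta$, so the
integrand stays bounded as $\delta\to0$. It tends to $\cD_Pf$ for
$t<\tau$ and to $\frac d{dt}f(x_*(t),t)$ for $t>\tau$. Dominated
convergence gives \eqref{stop} once the total derivative is integrated.

Take $P=Q$, $f=x$, $t_+=t$ and $t_-\to0$. Since $\min(\cdot,k)$ is
linear between consecutive integers, we get
\[
 Q\mean{\min(t,\tau)}=\mean{\min(\Delta_Q(t),2\pi k)}
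 =2\pi\mean{\min(N(t),k)} .
\]
Now $\min(N(t),k)$ counts the branes in $(0,t]$ whose $k$th successor
lies beyond $t$. By rotation invariance,
\begin{equation}
 2\pi\mean{\min(N(t),k)}=Q\int_0^t\prob(\theta_k>t')\,dt'
 =Q\mean{\min(t,\theta_k)} .
 \label{palm}
\end{equation}
Thus $\tau$ and $\theta_k$ have the same distribution, and we identify
them. This agrees with Valk\'o and Vir\'ag's description of the gas
seen from one of its particles \cite{VVP}.

If $Z>z>0$ then $Y(t_k+z/Q)<-z$, and similarly for $Z<-z$. So
\eqref{rough} gives
\begin{equation}
 \prob(|Z|>z)\le Ae^{-\lambda z}(2+\ell+z)^{A\lambda^2}.
 \label{tail}
\end{equation}
Taking $\lambda$ small shows that $\mean{|Z|^pe^{|sZ|}}=O(\ell^\eps)$
for each $p$ and all sufficiently small $s$. Taking $\lambda=1/10$
shows that the probability of $|Z|>\ell/2$ is exponentially small in
$\ell$.

\subsection{An Almost Conserved Quantity}

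We next construct a function that $\cD_Q$ nearly annihilates, by the
classical method of averaging with correctors \cite{PSV}. In the
variables $\xi=x-t/2$ and $q=Q-\frac12$,
\[
 \cD_Q=\partial_t+q\,\partial_\xi+a\,\partial_\xi^2,\qquad
 a=\kappa(c-u\cos\xi).
\]
Fix an order $n$ and set
\[
 F_Q(x,t)=\ell(t)^{-2\kappa s^2}e^{s(x-Qt)+\varphi},\qquad
 \varphi(\xi,t;q)=\sum_{m=1}^nq^{-m}\phi_m(\xi,t).
\]
Let a prime denote $\partial_\xi$. The terms of order
$q^0,\dots,q^{1-n}$ in $\cD_QF_Q/F_Q$ cancel if
\begin{equation}
 \begin{split}
 \phi_1'&=\kappa s^2u\cos\xi,\\
 \phi_{m+1}'&=-\partial_t\phi_m-a\Big(\phi_m''+2s\phi_m'
 +\sum_{i=1}^{m-1}\phi_i'\phi_{m-i}'\Big).
 \end{split}
 \label{rec}
\end{equation}

These equations have a unique solution $\phi_1,\phi_2,\dots$ that is
periodic in $\xi$ and has zero $\xi$-average at $t=\pi$. Moreover,
$\phi_m$ is a polynomial of degree at most $m$ in $c$ and
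$p_\pm=ue^{\pm i\xi}$, whose coefficients are polynomials in $s$
divisible by $s^2$. To check this, note that
\[
 p_+p_-=1+c^2,\qquad\partial_tc=-\tfrac12(1+c^2),\qquad
 \partial_tp_\pm=-\tfrac12cp_\pm .
\]
Both $\partial_t$ and multiplication by $a$ raise the degree by at most
one. Suppose $\phi_1',\dots,\phi_m'$ are known. Periodicity of
$\phi_{m+1}$ requires the right side of \eqref{rec} to have zero
$\xi$-average, and this fixes the $t$-derivative of the average of
$\phi_m$. Every term in $a(\cdots)$ contains a factor with zero
average. Its own average is therefore a polynomial in $c$ divisible by
$p_+p_-=1+c^2$, of degree at most $m+1$. Such a polynomial is the
$t$-derivative of a polynomial in $c$ of degree at most $m$. This
determines $\phi_m$ and then $\phi_{m+1}'$.

Uniqueness gives two symmetries, which can be read off from
\eqref{rec}:
\begin{equation}
 \phi_m(\xi,t;s)=\phi_m(-\xi-\pi,2\pi-t;-s)=(-1)^m\phi_m(-\xi,t;-s).
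 \label{sym}
\end{equation}

Since $1$, $|c|$ and $|p_\pm|$ are at most $u=2Q/\ell(t)$, the degree
bound implies
\begin{equation}
 |\varphi|\le A/\ell(t),\qquad|\cD_QF_Q|\le AQ\,\ell(t)^{-n-1}|F_Q|
 \label{small}
\end{equation}
for $\ell(t)\ge1$ and $s$ in any fixed bounded set. Define
$K_Q(s)=\mean{F_Q(\Delta_Q(\pi),\pi)}$. Then $K_Q(0)=1$, and
$K_Q=O_*(Q^0)$ by \eqref{rough}. Apply \eqref{exact} between $t$ and
$\pi$, using \eqref{rough}, \eqref{small} and the fact that $\ell(t)$
is comparable to $Q\min(t,2\pi-t)$. The result is
\begin{equation}
 \mean{F_Q(\Delta_Q(t),t)}=K_Q+O_*(\ell(t)^{-n}),\qquad\ell(t)\ge1 .
 \label{conserved}
\end{equation}

Now apply \eqref{stop} to $F_Q$ and to $F_{Q+1}$, with
$t_\pm=t_k\pm\ell/2Q$. On this interval $\ell/2\le\ell(t)\le3\ell/2$,
so the right side of \eqref{stop} is $O_*(\ell^{-n})$. The event
$\sigma\ne\tau$ is the event $|Z|>\ell/2$. Its contribution to
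$\mean{F_P(\Delta_P(\sigma),\sigma)}$ is exponentially small, by
\eqref{rough}, \eqref{tail} and the Schwarz inequality. Write
$\mean{\cdot}_0$ for an average with this event omitted, and put
\[
 \Phi^\pm(t)=\varphi(\pm t/2,\,t;\,Q\pm\tfrac12).
\]
At the stopping point $x-Pt=-Z$ for both values of $P$. We obtain
\begin{align}
 \mean{e^{-sZ}\ell(\theta_k)^{-2\kappa s^2}e^{\Phi^-(\theta_k)}}_0
 &=K_Q+O_*(\ell^{-n}),\label{minus}\\
 \mean{e^{-sZ}\ell(\theta_k)^{-2\kappa s^2}e^{\Phi^+(\theta_k)}}_0
 &=(1+w)^{2\kappa s^2}K_{Q+1}+O_*(\ell^{-n}).\label{plus}
\end{align}

\subsection{One More Brane}

Comparing \eqref{minus} with \eqref{plus} determines how $K_Q$ depends
on $Q$. Take $n\ge2$. On the lines $\xi=\pm t/2$ the quantities $p_+$
and $p_-$ are $c\pm i$ and $c\mp i$. Hence
\[
 \Phi^\pm(t)-\Phi^\pm(\pi)=\sum_{m=1}^{n-1}w^m\Phi_m^\pm(c;s)
 +O(\ell(t)^{-n}),
\]
where the polynomials $\Phi_m^\pm$ have degree at most $m$ in $c$ and
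vanish at $c=0$.

We claim that $\Phi_m^+=\Phi_m^-$ for all $m<n$. If not, let
$\Omega=\Phi_m^+-\Phi_m^-$ be the first nonzero difference. Let
$Q\to\infty$ with $t_k\to t\in(0,2\pi)$, so that $\ell$ is comparable
to $Q$. Equations \eqref{minus}, \eqref{plus} and \eqref{tail} give
\begin{equation}
 \begin{split}
 &(1+w)^{2\kappa s^2}K_{Q+1}e^{\Phi^-(\pi)-\Phi^+(\pi)}-K_Q\\
 &\qquad\qquad=w^mK_Q\,\Omega(\cot\tfrac{t_k}2;s)+O_*(Q^{-m-1}).
 \end{split}
 \label{compare}
\end{equation}
The left side does not depend on $k$, and the choice
$k=\lfloor Q/2\rfloor$ shows that it is $O_*(Q^{-m-1})$. So
$K_Q\Omega=O_*(Q^{-1})$ for every $t$. Since $K_Q(0)=1$, the lowest
nonzero coefficient of $\Omega$ in powers of $s$ must vanish at every
real $c$. This is a contradiction.

The claim has two consequences. First, by \eqref{sym},
\[
 \Phi_m^-(c;s)=\Phi_m^-(-c;-s),\qquad
 \Phi_m^+(c;s)=(-1)^m\Phi_m^-(c;-s).
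\]
A monomial $s^pc^i$ can therefore occur in $\Phi_m^-$ only if $p$, $i$
and $m$ have the same parity. Thus
\[
 \Phi(t)=\sum_{m<n}w^m\Phi_m^-(c;s)
\]
is a polynomial in $s$, $wc$ and $w^2$. It vanishes at $c=0$ and is
unchanged by $(s,c)\to(-s,-c)$.

Second, the same comparison now shows that the left side of
\eqref{compare} is $O_*(Q^{-n})$. For $J_Q=K_Qe^{-\Phi^-(\pi)}$ this
says
\begin{equation}
 \begin{split}
 J_{Q+1}&=J_Q\,e^{\chi(Q+1/2)}+O_*(Q^{-n}),\\
 \chi(q)&=\int_{-\pi/2}^{\pi/2}\varphi'(\xi,\pi;q)\,d\xi
 -2\kappa s^2\ln\frac{q+1/2}{q-1/2}.
 \end{split}
 \label{chi}
\end{equation}
By \eqref{sym}, $\chi$ is odd in $q$, and its $1/q$ term cancels by
\eqref{rec}. The function $(q+\frac12)^{-2j}-(q-\frac12)^{-2j}$ is also
odd, with leading term $-2jq^{-2j-1}$. So there is a finite sum
$E(Q)=E_2Q^{-2}+E_4Q^{-4}+\cdots$, polynomial in $s$, such that
\[
 E(Q+1)-E(Q)=\chi(Q+\tfrac12)+O(Q^{-n}).
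\]
The sequence $J_Qe^{-E(Q)}$ has increments $O_*(Q^{-n})$. It converges
to a function $\cK(s)$, holomorphic near zero, and
\begin{equation}
 J_Q=\cK(s)\,e^{E(Q)}+O_*(Q^{1-n}).
 \label{J}
\end{equation}
Together with \eqref{small} and \eqref{conserved}, this gives
\begin{equation}
 \mean{e^{sY(t)}}=\cK(s)\,\ell(t)^{2\kappa s^2}+O_*(\ell(t)^{-1}),
 \qquad\ell(t)\ge1 .
 \label{fixed}
\end{equation}
At $t=\pi$ we see that $\cK$ is independent of $n$ and even in $s$.

It remains to identify $\cK$. Put $h(t)=\psi_Q(t)-Qt$, so that
$Y(t)=h(t)-h(0)$. The process $h$ is stationary. It also satisfies
$\int_0^{2\pi}h\,dt=0$, because each logarithm in \eqref{prufer}
extends holomorphically in $e^{it}$ to the unit disc and vanishes at
the center. Gauss's hypergeometric sum for
$\mean{(1-\alpha_j)^{is}(1-\bar\alpha_j)^{-is}}$ gives
\begin{equation}
 \mean{e^{sh(0)}}=\prod_{j=1}^{Q-1}\prod_{m\ge1}
 \Big(1+\frac{s^2}{(m+j/\kappa)^2}\Big).
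 \label{onepoint}
\end{equation}
Average the $s^2$ term of \eqref{fixed} over $t$. The region
$\ell(t)<1$ is negligible by \eqref{rough}, and $\ln\ell(t)$ averages
to $\ln Q$. So $2\mean{h(0)^2}=4\kappa\ln Q+\cK''(0)+o(1)$, and
\eqref{onepoint} gives $\cK''(0)=C$. Nothing more about $\cK$ is needed
for \eqref{main}.

For the full function we use a result of Lambert and Najnudel
\cite[Section 1.2]{LN}, which extends \cite{CN}. For real $s$ with
$\kappa s^2<1$, the variable
\[
 I_Q(s)=\int_0^{2\pi}\frac{e^{sh(t)}}{\mean{e^{sh(0)}}}\frac{dt}{2\pi}
\]
is the conditional expectation, given $\alpha_1,\dots,\alpha_{Q-1}$, of
the total mass $I(s)$ of a Gaussian multiplicative chaos. The
underlying Gaussian field is the same for all $s$ and has covariance
$-2\kappa\ln|e^{it}-e^{it'}|$. For $2\kappa s^2<1$ the masses are
square integrable, so
\[
 \mean{I_Q(s)I_Q(-s)}\to\mean{I(s)I(-s)}
 =\int_0^{2\pi}\big(2\sin\tfrac t2\big)^{2\kappa s^2}\frac{dt}{2\pi}.
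\]
The left side is the $t$-average of
$\mean{e^{sY(t)}}/\mean{e^{sh(0)}}^2$. For small $s$, comparison with
\eqref{fixed} gives
$\cK(s)=\lim Q^{-2\kappa s^2}\mean{e^{sh(0)}}^2$, which is \eqref{K}.
Constants of this kind were predicted in \cite{FF} and appear for the
particle number in \cite{For22,Nik}.

\subsection{Many Branes}

Put $G(t)=-2\kappa s^2\ln\ell(t)+\Phi(t)$. Equation \eqref{minus} now
reads
\begin{equation}
 \mean{e^{-sZ+G(t_k+wZ)}}_0=J_Q+O_*(\ell^{-n}).
 \label{master}
\end{equation}
The derivative $w\partial_t$ sends $\ln\ell$ to $v/2$ and $v$ to
$-(v^2+w^2)/2$. For $|Z|\le\ell/2$, Taylor's theorem therefore gives
\[
 e^{G(t_k+wZ)-G(t_k)}=1+\sum_{j=1}^{n-1}B_jZ^j+O(|Z|^n\ell^{-n}).
\]
Here $B_j$ is a polynomial in $s,v,w^2$ whose terms have degree at
least $j$ in $(v,w)$. It has parity $(-1)^j$ under $(s,v)\to(-s,-v)$.

Let $\cB=\sum_jB_j(-\partial_s)^j$. After inserting the Taylor
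expansion in \eqref{master}, we may restore the omitted event by
\eqref{tail}. This gives
\[
 (1+\cB)\mean{e^{-sZ}}=J_Qe^{-G(t_k)}+O_*(\ell^{-n}).
\]
The operator $\cB$ turns $O_*(\ell^{-m})$ into $O_*(\ell^{-m-1})$, and
$\mean{e^{-sZ}}=O_*(\ell^0)$. Iterating and using \eqref{J}, we find
\[
 \mean{e^{-sZ}}=\sum_{i<n}(-\cB)^i
 \Big[\cK(s)\,\ell^{2\kappa s^2}e^{E(Q)-\Phi(t_k)}\Big]
 +O_*(\ell^{1-n}).
\]
Collecting powers of $v$ and $w$ defines the $D_{ij}$. Since $n$ is
arbitrary, this proves \eqref{all}.

The operator $D_{ij}$ has parity $(-1)^i$ in $s$. Hence odd moments of
$Z$ are $O(\ell^{-1+\eps})$, and even moments involve $v$ only through
$v^2=4/\ell^2-w^2$. In particular there are polynomials $P_{ij}$,
depending only on $\beta$, such that for every $n$
\begin{equation}
 V_k=\sum_{i+j<n}\frac{P_{ij}(\ln\ell)}{\ell^{2i}Q^{2j}}
 +O(\ell^{-2n+\eps}).
 \label{Vall}
\end{equation}

To find the first terms, let $g_m$ be the coefficient of $s^2$ in
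$\phi_m$. The recursion is $g_{m+1}'=-\partial_tg_m-ag_m''$, and it
gives
\begin{align*}
 g_1&=\kappa u\sin\xi,\\
 g_2&=-\kappa(\kappa+\tfrac12)uc\cos\xi+\tfrac14\kappa^2u^2\cos2\xi
      -\tfrac12\kappa^2(\kappa+\tfrac12)c^2,\\
 g_3'\big|_{t=\pi}&=-\tfrac12\kappa(\kappa+\tfrac12)\cos\xi
      -\kappa^3\cos\xi\cos2\xi .
\end{align*}
At $\xi=-t/2$ we have $g_1=-\kappa$ and
$g_2=-\frac12\kappa(1+\kappa)^2c^2-\frac14\kappa^2$. By parity, the
$s^2$ coefficient of $\Phi(t)$ is
$-\frac12\kappa(1+\kappa)^2w^2c^2+O(\ell(t)^{-4})$. Integrating $g_3'$
in \eqref{chi} shows that the $s^2$ coefficient $e_2$ of $E_2$
satisfies
\[
 2e_2=\kappa(\kappa+\tfrac12)+\tfrac23\kappa^3+\tfrac16\kappa .
\]
Finally, $\mean Z=0$, $\mean{Z^3}=O(\ell^{-1+\eps})$ and
$\mean{Z^4}=O(\ell^\eps)$ imply
\begin{align*}
 \mean{\ln\ell(\theta_k)}_0&=\ln\ell-\frac{V_k}{2\ell^2}+O(\ell^{-4+\eps}),\\
 \mean{w^2\cot^2(\theta_k/2)}_0&=v^2+O(\ell^{-4+\eps}).
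\end{align*}
Twice the $s^2$ coefficient of \eqref{master}, with $n=5$, is therefore
\[
 V_k-4\kappa\ln\ell+\frac{2\kappa V_k}{\ell^2}
 -\kappa(1+\kappa)^2\Big(\frac4{\ell^2}-\frac1{Q^2}\Big)
 =C+\frac{2e_2}{Q^2}+O(\ell^{-4+\eps}).
\]
Solving for $V_k$ proves \eqref{main}.

\section{Distant Gaps and Integer Numbers of Branes}

Let $d_j=Q(\theta_{j+1}-\theta_j)/2\pi$ be the gaps in units of their
mean. Cyclic symmetry gives
\[
 \Cov(d_0,d_k)=\frac{V_{k+1}-2V_k+V_{k-1}}{8\pi^2}.
\]
For $2\le k\le Q-2$, use \eqref{Vall} with $n=3$. The terms with
$i+j=2$ are smooth in $k$, so their second differences are
$O(\ell^{-6+\eps})$, as is that of the remainder. On the terms
displayed in \eqref{main}, the difference operator acts to this
accuracy as $\frac12\partial^2+\frac{\pi^2}6\partial^4$, where
$\partial=d/d(2\pi k)$. The derivatives follow from
\[
 \partial^2\ln\ell=-\ell^{-2},\qquad
 \partial^2\ell^p=p(p-1)\ell^{p-2}-\tfrac14p^2w^2\ell^p
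\]
and the $p$-derivative of the second formula. With
$W=L+\frac23\pi^2-2(1+\kappa)^2$ we obtain
\begin{equation}
 \begin{split}
 \Cov(d_0,d_k)={}&-\frac1{\beta Q^2\sin^2(\pi k/Q)}
 -\frac{\kappa(6W-20\kappa)}{\ell^4}\\
 &+\frac{\kappa(W-4\kappa)}{Q^2\ell^2}+O(\ell^{-6+\eps}).
 \end{split}
 \label{dyson}
\end{equation}
The first term is the finite-$Q$ form of Dyson's conjecture.

The $1/6$ formula comes from the fact that the number of branes in an
arc is an integer. Let $\zeta$ be the fractional part of
$\Delta_Q(t)/2\pi$. Given the $\alpha_j$, the variance of $N(t)$ is
$\zeta(1-\zeta)$. Expanding this in a Fourier series gives
\[
 \Var N(t)=\frac{\mean{Y(t)^2}}{4\pi^2}+\frac16
 -\sum_{p\ge1}\frac{\mean{\cos p\Delta_Q(t)}}{\pi^2p^2}.
\]
For fixed $p$, take $s=ip$ and $n=1$ in $F_Q$. By \eqref{small},
$|\cD_QF_Q|\le A_pQ\,\ell(t)^{2\kappa p^2-2}$. Integrating
\eqref{exact} from the nearer angle at which the chord length is one,
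we get
\[
 \big|\mean{e^{ip\Delta_Q(t_k)}}\big|
 \le A_p\big(\ell^{-2\kappa p^2}+\ell^{-1}\ln\ell\big).
\]
So the sum over $p$ tends to zero by dominated convergence. By
\eqref{fixed} and \eqref{main}, both $\mean{Y(t_k)^2}$ and $V_k$ equal
$L+o(1)$. Hence, for every $\beta>0$,
\begin{equation}
 \Var N(t_k)-\Var\frac{Q\theta_k}{2\pi}\;\longrightarrow\;\frac16
 \qquad\text{as }\min(k,Q-k)\to\infty .
 \label{sixth}
\end{equation}

These results pass to the infinite gas. As $Q\to\infty$ the rescaled
positions converge to the $\mathrm{Sine}_\beta$ process \cite{KS,VV}.
By \eqref{palm} the distance to the $k$th neighbor converges in
distribution. By \eqref{rough} and \eqref{tail} the moments of counts
and distances converge too. Our error bounds are uniform, so we may set
$\ell=2\pi k$ and $1/Q=0$.

Equations \eqref{main} and \eqref{C124} then prove Conjecture B of
\cite{TRK}, which asserts $V_k=L+O(k^{-2}\ln k)$ for $\beta=1,4$.
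Subtracting this from the classical number variances quoted there
proves Conjecture A: for $\beta=1,4$ the difference in \eqref{sixth} is
$\frac16-\delta_{\beta,4}/(8\pi^2k)+O(k^{-2}\ln k)$. Summation by parts
gives
\[
 8\pi^2\sum_{k<m}k\Cov(d_0,d_k)=(m-1)V_m-mV_{m-1},
\]
and therefore
\[
 \sum_{k\ge1}k\Big[\Cov(d_0,d_k)+\frac1{\beta\pi^2k^2}\Big]
 =\frac{4\kappa(1+\gamma-\ln2\pi)-C}{8\pi^2}.
\]
For $\beta=1,4$ this is Conjecture C.

Published results provide two checks on the correction terms. At
$\beta=2$ and $Q=\infty$, equation \eqref{dyson} begins
\[
 -\frac1{2\pi^2k^2}-\frac3{2\pi^4k^4}
 \Big(\ln2\pi k+\gamma-\frac{11}6\Big),
\]
in agreement with \cite{RTK}. At $\beta=1$ the $k^{-2}$ term of the
classical number variance is $1/(2\pi^4k^2)$. By \eqref{main}, the
difference in \eqref{sixth} then exceeds $1/6$ by $(L-16)/(4\pi^4k^2)$
to this order. For $k=100$ this is $8.14\times10^{-6}$, the value
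obtained numerically in Table 1 of \cite{TRK}.

At $\beta=1$, equation \eqref{dyson} also confirms the logarithmic term
of the covariance expansion in \cite[Eq.~(3.26)]{For24}. The constant
$11/6$ written there should be replaced by $25/12+\pi^2/8$.

\section{Discussion}

On a circle of radius $R_9$, an exactly $Q$-fold wound brane has
momenta in units of $1/QR_9$. With a random Wilson line, the string
joining a brane to its $k$th neighbor misses the corresponding ideal
momentum by $Z/2\pi$ of these units. Equation \eqref{all} gives all the
moments of this error. As $\ell\to\infty$ its variance grows
logarithmically, while every higher cumulant tends to the constant read
off from \eqref{K}. At $\beta=2$ the leading term of \eqref{main} gives
a root mean square error of one unit for diametrically opposite branes
only when $Q$ is about $10^4$.

Distant gaps are correlated in the same way at all temperatures. The
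pair correlation changes its leading behavior at $\beta=2$, where an
oscillating term takes over \cite{Ass}. The expansions \eqref{Vall} and
\eqref{dyson} contain no oscillating terms and no $\beta$-dependent
exponents at any order.

We have taken from \cite{Pol} the assumption that the holonomy is Haar
distributed, and have not derived it from the dynamics of the branes.
Our series are asymptotic at fixed $\beta$, and we make no claim about
their convergence. We have also treated only one compact direction.
Whether anything like \eqref{exact} holds for several commuting Wilson
lines is an open question.

\end{document}
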